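\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\O}{\operatorname{O}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Plu}{\operatorname{Plu}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Computing the Euclidean distortion of a cyclic orbit space by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blum-Smith, Derksen, Mixon, Qaddura and Vose proved that $\mathbb C^n$ modulo the $r$th roots of unity has Euclidean distortion $r\sin(\frac{\pi}{2r})$, and they found an optimal embedding.
We give a short, self-contained proof of this theorem that treats all $r$ at once and takes no derivatives.
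We then also shorten the proof of their distortion bounds for the special orthogonal group.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we simplify one of the few exact computations in bilipschitz invariant theory, namely, that of the Euclidean distortion of $\mathbb C^n$ modulo a finite group of scalars~\cite{BDMQV}.
We first recall the problem (Section~\ref{sec.motivation}), then describe the existing proof and the ideas we borrow (Section~\ref{sec.related}), and finally outline our argument (Section~\ref{sec.summary}).

\subsection{Motivation}\label{sec.motivation}

Suppose a data point in a Euclidean space $V$ is only meaningful up to the action of a compact group $G\leq\O(V)$.
The data then lives in the space $V/G$ of orbits $[x]:=G\cdot x$, with metric
\[
d([x],[y]):=\min_{g\in G}\|x-gy\|.
\]
Running a Euclidean algorithm on such data requires Euclidean coordinates for $V/G$, and the following quantity measures how faithful these coordinates can be.

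\begin{definition}
Let $f$ map a metric space $M$ into a Hilbert space, and let $\alpha$ and $\beta$ be the infimum and supremum of $\|f(x)-f(y)\|/d(x,y)$ over distinct $x,y\in M$.
The \textbf{distortion} $\kappa(f)$ is $\beta/\alpha$ if $0<\alpha\leq\beta<\infty$, and is infinite otherwise.
The \textbf{Euclidean distortion} $c_2(M)$ is the infimum of $\kappa(f)$ over all such maps into all Hilbert spaces.
\end{definition}

Since exact values of $c_2(V/G)$ are scarce, it is worth isolating what makes each known example work.

\subsection{Related work}\label{sec.related}

\subsubsection{Quotients by roots of unity}

Let $C_r$ denote the group of $r$th roots of unity.
Cahill, Iverson and Mixon~\cite{CIM} determined $c_2(\mathbb C/C_r)$, using semidefinite programming for the lower bound.
Blum-Smith, Derksen, Mixon, Qaddura and Vose~\cite[Theorem~16]{BDMQV} then proved
\begin{equation}\label{eq.main}
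c_2(\mathbb C^n/C_r)=r\sin(\tfrac{\pi}{2r})
\end{equation}
for every $n$ by means of an explicit embedding.
This theorem heads their table of new results, and it is our main subject.
It is quoted in the recent papers~\cite{Anderson,CIMW}, and we know of no other proof.

The proof in~\cite{BDMQV} reduces the Lipschitz bounds to two inequalities in one complex variable.
For the first, it applies the mean value theorem repeatedly and counts the critical points of a trigonometric polynomial.
For the second, it estimates a Wirtinger derivative, which leads to a numerical inequality that is checked directly for small $r$ and by Taylor's theorem for $r\geq6$.
It also imports three results from~\cite{CIM}: the homogeneous extension theorem (Theorem~13), the planar embedding (Example~18), and the planar lower bound (Corollary~38).

\subsubsection{Distortion of closed curves}

Gromov~\cite{Gromov} observed that every closed rectifiable curve has two points whose distance along the curve is at least $\frac{\pi}{2}$ times their distance in space.
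The proof recorded by Kusner and Sullivan~\cite[Proposition~2.1]{KS} follows the chord between opposite points as it reverses direction.
We use this argument in place of semidefinite programming.

\subsubsection{Quotients by orthogonal groups}

The map $X\mapsto\sqrt{X^TX}$ embeds $\mathbb R^{r\times n}/\O(r)$ with distortion at most $\sqrt2$; see Balan and Dock~\cite{BD} and Derksen~\cite{Derksen}.
Its upper Lipschitz bound is an inequality of Araki and Yamagami~\cite{AY}.
By appending rescaled Pl\"ucker coordinates, the authors of~\cite{BDMQV} obtain (in their Theorem~20)
\begin{equation}\label{eq.so}
\sqrt2\leq c_2\big(\mathbb R^{r\times n}/\SO(r)\big)\leq2\sqrt2
\qquad(n\geq r\geq2).
\end{equation}
The hard step there is a Lipschitz estimate for the new coordinates, which they derive from the Miranda--Thompson trace formula and von Neumann's trace inequality for several matrices.

\subsection{Summary of results}\label{sec.summary}

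In Section~\ref{sec.toolbox}, we prove two short lemmas, one about trigonometric functions and one about closed curves.

In Section~\ref{sec.cyclic}, we deduce the full statement of~\cite[Theorem~16]{BDMQV}, including the optimality of its embedding.
From~\cite{BDMQV} we keep the embedding, the reduction to one complex variable, and the idea of moving radially to prove the lower Lipschitz bound.
What we replace is the analysis.
The numerical estimates become the two obvious bounds on the largest term of a single sum, the upper Lipschitz bound becomes a term-by-term comparison, and the planar case is no longer a prerequisite.

In Section~\ref{sec.so}, which is not needed for~\eqref{eq.main}, we reprove~\eqref{eq.so}.
A suitable choice of bases makes the hard step another term-by-term comparison.
We do not revisit the other results of~\cite{BDMQV}.

\section{Toolbox of elementary estimates}\label{sec.toolbox}

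Throughout, a complex Hilbert space is treated as a real one by taking the real part of its inner product.
For unit vectors $u,v$ and scalars $p,q\geq0$, expanding both sides gives
\begin{equation}\label{eq.polar}
\|pu-qv\|^2=(p-q)^2+pq\,\|u-v\|^2.
\end{equation}

\subsection{A pair of trigonometric bounds}

Both parts of our first lemma come from classical identities.
The use of Vieta's formulas to sum squared cotangents goes back to Cauchy~\cite[Note~VIII]{Cauchy}, while part~(b) amounts to the planar Lipschitz bounds of~\cite[Example~18]{CIM}.

\begin{lemma}\label{lem.trig}
Given an integer $r\geq2$, put $a:=\sin(\frac{\pi}{2r})$ and $b:=\cos(\frac{\pi}{2r})$. Then
\begin{itemize}
\item[(a)] $(r-1)a^2\leq b^2\leq\binom r2a^2$, and
\item[(b)] $1-\cos\theta\leq a^2(1-\cos r\theta)\leq r^2a^2(1-\cos\theta)$ whenever $|\theta|\leq\frac{\pi}{r}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the identity $\cot s+i=e^{is}/\sin s$ shows that the $r$ distinct numbers $x_k:=\cot\frac{(2k-1)\pi}{2r}$, $1\leq k\leq r$, are the roots of the real polynomial
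\[
\Re\,(x+i)^r=x^r-\tbinom r2x^{r-2}+\cdots.
\]
Hence $\sum_kx_k^2=r(r-1)$.
The largest of these $r$ terms is $b^2/a^2$, and it occurs twice, at $k=1$ and $k=r$.
Thus $2b^2/a^2\leq r(r-1)\leq rb^2/a^2$.

For (b), every term of
\[
\frac{\sin rs}{\sin s}=\sum_{k=1}^r\cos\big((r+1-2k)s\big)
\]
is nonincreasing on $[0,\frac{\pi}{2r}]$, so there the sum lies between its endpoint values $1/a$ and $r$.
That is, $\sin s\leq a\sin rs\leq ra\sin s$.
Now square and take $s=|\theta|/2$.
\end{proof}

\subsection{Opposite points on a closed curve}

The next lemma is Gromov's bound, with the proof from~\cite{KS} written for a Hilbert space.

\begin{lemma}\label{lem.curve}
Let $\gamma\colon\mathbb R\to H$ be a $\beta$-Lipschitz curve of period $2\ell$ in a Hilbert space.
If $\|\gamma(s+\ell)-\gamma(s)\|\geq\rho>0$ for every $s$, then $\pi\rho\leq2\beta\ell$.
\end{lemma}

\begin{proof}
The chord $g(s):=\gamma(s+\ell)-\gamma(s)$ is $2\beta$-Lipschitz, and so $g/\|g\|$ is $(2\beta/\rho)$-Lipschitz by~\eqref{eq.polar}.
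Since $g(\ell)=-g(0)$, we obtain a path of length at most $2\beta\ell/\rho$ between antipodal points of the unit sphere.
Every such path has length at least $\pi$.\footnote{This holds in any dimension. Cutting $[0,\ell]$ into a large number $m$ of equal pieces, the triangle inequality for angles gives $\pi\leq2m\arcsin\frac{\beta\ell}{\rho m}$, and we let $m\to\infty$.}
\end{proof}

\section{A pair of applications}

\subsection{Scalar actions of roots of unity}\label{sec.cyclic}

Fix $n\geq1$ and $r\geq2$, and let $a$ and $b$ be as in Lemma~\ref{lem.trig}.
The embedding of~\cite{BDMQV} is the map $F\colon\mathbb C^n/C_r\to(\mathbb C^n)^{\otimes2}\times(\mathbb C^n)^{\otimes r}$ given by $F([0]):=0$ and otherwise
\[
F([x]):=\bigg(b\cdot\frac{x\otimes\overline x}{\|x\|},~a\cdot\frac{x^{\otimes r}}{\|x\|^{r-1}}\bigg).
\]

\begin{theorem}[Theorem~16 in~\cite{BDMQV}]\label{thm.main}
Every $x,y\in\mathbb C^n$ satisfy
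\[
d([x],[y])\leq\|F([x])-F([y])\|\leq r\sin(\tfrac{\pi}{2r})\cdot d([x],[y]).
\]
Moreover, $c_2(\mathbb C^n/C_r)=\kappa(F)=r\sin(\frac{\pi}{2r})$.
\end{theorem}

\begin{proof}
Write $x=pu$ and $y=qv$ with $u,v$ unit vectors and $p,q\geq0$.
Since $F([u])$ and $F([v])$ are also unit vectors, \eqref{eq.polar} gives
\begin{align*}
d([x],[y])^2&=(p-q)^2+pq\cdot d([u],[v])^2,\\
\|F([x])-F([y])\|^2&=(p-q)^2+pq\cdot\|F([u])-F([v])\|^2.
\end{align*}
Lemma~\ref{lem.trig}(b) implies $ra\geq1$, so it suffices to prove the Lipschitz bounds for $u$ and $v$.
(This is the reduction in~\cite[Theorem~13]{CIM}.)
Choose $v$ within its orbit to be nearest to $u$.
Then $u^*v=te^{i\theta}$ with $0\leq t\leq1$ and $|\theta|\leq\frac{\pi}{r}$, and
\[
d([u],[v])^2=2(1-t\cos\theta),
\qquad
\|F([u])-F([v])\|^2=2(1-K),
\]
where $K:=b^2t^2+a^2t^r\cos r\theta$.
Both estimates below use $0\leq1-t^k\leq k(1-t)$ for $k\in\mathbb N$.

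For the upper Lipschitz bound, the right-hand inequalities of Lemma~\ref{lem.trig} give
\begin{align*}
1-K
&=b^2(1-t^2)+a^2(1-t^r)+t^r\cdot a^2(1-\cos r\theta)\\
&\leq(2b^2+ra^2)(1-t)+t\cdot r^2a^2(1-\cos\theta)&&\text{(part (b))}\\
&\leq r^2a^2(1-t\cos\theta)&&\text{(part (a)).}
\end{align*}

For the lower Lipschitz bound, the left-hand inequalities give
\begin{align*}
t\cos\theta-K
&\geq t(b^2+a^2\cos r\theta)-K&&\text{(part (b))}\\
&=t\big(b^2(1-t)+a^2(1-t^{r-1})\cos r\theta\big)\\
&\geq t(1-t)\big(b^2-(r-1)a^2\big)\geq0&&\text{(part (a)).}
\end{align*}
In particular, $\kappa(F)\leq ra$.

For optimality, let $f$ be any map from $\mathbb C^n/C_r$ to a Hilbert space with lower and upper Lipschitz bounds $\alpha,\beta\in(0,\infty)$, and fix a unit vector $u$.
The curve $\gamma(s):=f([e^{is}u])$ is $\beta$-Lipschitz with period $\frac{2\pi}{r}$, and
\[
\|\gamma(s+\tfrac{\pi}{r})-\gamma(s)\|\geq\alpha\cdot\min_{\omega\in C_r}|e^{i\pi/r}-\omega|=2a\alpha.
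\]
Lemma~\ref{lem.curve} yields $2\pi a\alpha\leq2\pi\beta/r$, that is, $\beta/\alpha\geq ra$.
\end{proof}

\subsection{Rotations of tuples}\label{sec.so}

Now take $n\geq r\geq1$, and let $\SO(r)$ act on $\mathbb R^{r\times n}$ from the left, where matrices carry the Frobenius norm.
For a matrix $X$ with $r$ rows, let $\sigma(X)$ be its $r$th largest singular value, and let $\Plu(X)$ be the vector of its $r\times r$ minors.
The Cauchy--Binet formula reads
\begin{equation}\label{eq.cb}
\langle\Plu(X),\Plu(Y)\rangle=\det(XY^T).
\end{equation}
The $\SO(r)$-invariants used in~\cite{BDMQV} can be written as
\[
\phi(X):=\sqrt{X^TX},
\qquad
\psi(X):=\sigma(X)\cdot\frac{\Plu(X)}{\|\Plu(X)\|},
\]
with $\psi(X):=0$ when $X$ has rank less than $r$.
We need one estimate for each, and we prove these after the theorem.

\begin{proposition}[cf.~\cite{AY,BD,Derksen}]\label{prop.gram}
Given $X,Y\in\mathbb R^{r\times n}$, write $XY^T=PQ$ with $P$ positive semidefinite and $Q\in\O(r)$. Then
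\[
\|X-QY\|\leq\|\phi(X)-\phi(Y)\|\leq\sqrt2\,\|X-Y\|.
\]
\end{proposition}

\begin{lemma}[cf.~Lemma~19 in~\cite{BDMQV}]\label{lem.plucker}
The map $\psi$ is $1$-Lipschitz on $\mathbb R^{r\times n}$.
\end{lemma}

\begin{theorem}[Theorem~20 in~\cite{BDMQV}]\label{thm.so}
The map $\Psi([X]):=(\phi(X),\sqrt2\,\psi(X))$ on $\mathbb R^{r\times n}/\SO(r)$ has distortion at most $2\sqrt2$.
If $r\geq2$, then $\sqrt2\leq c_2(\mathbb R^{r\times n}/\SO(r))\leq2\sqrt2$.
\end{theorem}

\begin{proof}
By invariance, Proposition~\ref{prop.gram} and Lemma~\ref{lem.plucker} show that $\Psi$ is $2$-Lipschitz.
We claim that $d([X],[Y])\leq\sqrt2\,\|\Psi([X])-\Psi([Y])\|$, and here we follow the triangle inequality argument of~\cite[Theorem~11]{BDMQV}.
Assume $\sigma(X)\leq\sigma(Y)$, and take $Q$ as in Proposition~\ref{prop.gram}.
If $\det Q=1$, that proposition gives the claim.
Otherwise $\det(XY^T)\leq0$, so $\langle\psi(X),\psi(Y)\rangle\leq0$ by~\eqref{eq.cb}, and hence $\|\psi(X)-\psi(Y)\|\geq\sqrt2\,\sigma(X)$.
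Let $R$ be the reflection that negates a left singular vector of $X$ for $\sigma(X)$.
Then $RQ\in\SO(r)$ and $\|RX-X\|=2\sigma(X)$, so
\begin{align*}
d([X],[Y])\leq\|RX-QY\|
&\leq2\sigma(X)+\|X-QY\|\\
&\leq\sqrt2\,\|\psi(X)-\psi(Y)\|+\|\phi(X)-\phi(Y)\|.
\end{align*}
The claim follows from Cauchy--Schwarz.

If $r\geq2$, then $S_{11}$ ranges over $[-1,1]$ as $S$ ranges over $\SO(r)$, and for $x,y\in\mathbb R^n$,
\[
\|e_1x^T-Se_1y^T\|^2=\|x\|^2+\|y\|^2-2S_{11}\langle x,y\rangle.
\]
Our orbit space therefore contains an isometric copy of $\mathbb R^2/\{\pm1\}=\mathbb C/C_2$, whose Euclidean distortion is $\sqrt2$ by Theorem~\ref{thm.main}.
\end{proof}

Our contribution in this section is the following proof, which expresses $X$ and $Y$ in the principal vectors of their row spaces (see~\cite{BG}).

\begin{proof}[Proof of Lemma~\ref{lem.plucker}]
On square matrices, $\sigma(A)=\min_{\|w\|=1}\|Aw\|$ is $1$-Lipschitz, and so is $\tau(A):=\operatorname{sign}(\det A)\,\sigma(A)$.
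Indeed, if $\det A$ and $\det B$ have opposite signs, then the segment from $A$ to $B$ contains a singular matrix $C$, whence
\[
\sigma(A)+\sigma(B)\leq\|A-C\|+\|C-B\|=\|A-B\|.
\]

Now write $X=AV$ and $Y=BW$, where $A,B\in\mathbb R^{r\times r}$ and $V,W\in\mathbb R^{r\times n}$ have orthonormal rows.
After absorbing the orthogonal factors of a singular value decomposition of $VW^T$ into $A$ and $B$, we may assume $VW^T=\operatorname{diag}(\lambda_1,\ldots,\lambda_r)$ with each $\lambda_i\in[0,1]$.
The product $\delta:=\prod_i\lambda_i$ satisfies $\lambda_i\geq\delta$ and $\sum_i(1-\lambda_i)\geq1-\delta$.
By~\eqref{eq.cb}, $\Plu(V)$ and $\Plu(W)$ are unit vectors with inner product $\delta$, and we have $\psi(X)=\tau(A)\Plu(V)$ and $\psi(Y)=\tau(B)\Plu(W)$.
The columns of $A$ and $B$ satisfy $\|A_i\|\geq|\tau(A)|$ and $\|B_i\|\geq|\tau(B)|$, and so
\begin{align*}
\|X-Y\|^2
&=\sum_{i=1}^r(1-\lambda_i)\big(\|A_i\|^2+\|B_i\|^2\big)+\sum_{i=1}^r\lambda_i\|A_i-B_i\|^2\\
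&\geq(1-\delta)\big(\tau(A)^2+\tau(B)^2\big)+\delta\big(\tau(A)-\tau(B)\big)^2\\
&=\|\psi(X)-\psi(Y)\|^2.\qedhere
\end{align*}
\end{proof}

The remaining proof is known (cf.~\cite{Derksen,Kittaneh}), and we include it for completeness.

\begin{proof}[Proof of Proposition~\ref{prop.gram}]
By the singular value decomposition, $\phi(X)=U^TX$ and $\phi(Y)=W^TY$ for some $U,W\in\mathbb R^{r\times n}$ with orthonormal rows.
Since $UW^T$ has operator norm at most $1$,
\[
\langle\phi(X),\phi(Y)\rangle=\langle PQ,UW^T\rangle\leq\Tr P=\langle X,QY\rangle.
\]
As $\phi$ preserves norms, this gives the first inequality.
Next, for symmetric matrices $M$ and $N$ with orthonormal eigenbases $(u_i)$ and $(v_j)$ and eigenvalues $(\mu_i)$ and $(\nu_j)$, we have
\[
\big\|\sqrt{M^2}-\sqrt{N^2}\big\|^2
=\sum_{i,j}\big(|\mu_i|-|\nu_j|\big)^2\langle u_i,v_j\rangle^2
\leq\sum_{i,j}(\mu_i-\nu_j)^2\langle u_i,v_j\rangle^2
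=\|M-N\|^2.
\]
For the second inequality, take $M=\left[\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right]$ and $N=\left[\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right]$, and keep only the lower right block on the left-hand side.
\end{proof}

\section{Discussion}

\subsection{Why these trigonometric bounds appear}

Each inequality in Lemma~\ref{lem.trig} is forced by Theorem~\ref{thm.main}.
For $n\geq2$, every pair $(t,\theta)$ in the proof actually occurs.
At $t=1$, the two Lipschitz bounds are exactly part~(b).
At $\theta=0$, the upper Lipschitz bound reads
\[
b^2(1-t^2)+a^2(1-t^r)\leq r^2a^2(1-t),
\]
while at $\theta=\frac{\pi}{r}$ and $t>0$, the lower Lipschitz bound reads
\[
a^2(1-t^{r-1})\leq b^2(1-t).
\]
Dividing by $1-t$ and letting $t\to1$ recovers the two halves of part~(a).
Our proof thus shows that the conditions along the arc of the sector $\{te^{i\theta}\}$ and at its two endpoints control the entire sector.

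\subsection{Open problems}

We have not narrowed the gap in~\eqref{eq.so}, and the exact value asked for in~\cite{BDMQV} remains to be found in general.
For $\mathbb C^n/C_r$, a single closed curve certifies the Euclidean distortion in every dimension.
For which other orbit spaces does Lemma~\ref{lem.curve} give a sharp bound, and is $\mathbb R^{r\times n}/\SO(r)$ always among them?

\end{document}
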